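\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\one}{\mathbf{1}}

\title{Criteria for the quantum search of marked edges\\ by a signed walk on an arbitrary graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Marked edges can be searched for by a quantum walk in which they carry a negative sign.
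Yoshie and Yoshino proved a quadratic speed-up for this walk on a complete graph, provided that the marked edges cover a small fraction of the vertices.
In this paper, we treat the same walk on any connected graph with $M$ edges, of which any $m=o(M)$ are marked.
We introduce a number $\kappa\in[0,1]$ which measures how often a classical random walk crosses an odd number of marked edges.
We prove that the finding probability tends to $1$ within Grover's time $(\pi/4+o(1))\sqrt{M/m}$ if and only if $\kappa\to1$, and that it reaches a positive constant within $O(\sqrt{M/m})$ steps if and only if $\kappa$ stays away from $0$.
Both criteria follow from two-sided bounds with absolute constants and optimal exponents.
On expanders, the second criterion says that the frustration index is of order $m$.
On complete graphs, we remove the condition on the vertices and express the finding probability asymptotically by the degrees of the marked subgraph.
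\end{abstract}

\section{Introduction}
Quantum walks go back to work such as that of Aharonov \textit{et~al.}~\cite{ADZ}, and searching has become one of their main applications.
The benchmark is Grover's algorithm~\cite{Grover}.
By the analysis of Boyer \textit{et~al.}~\cite{BBHT}, it finds one of $m$ targets among $M$ items after about $(\pi/4)\sqrt{M/m}$ iterations, and Zalka~\cite{Zalka} showed that the constant $\pi/4$ is optimal for a single target.
Searches which move only along the edges of a graph were given by Shenvi \textit{et~al.}~\cite{SKW} for hypercubes and by Ambainis \textit{et~al.}~\cite{AKR} for grids, and Szegedy~\cite{Sze} quantized general Markov chains.
Krovi \textit{et~al.}~\cite{KMOR} and Ambainis \textit{et~al.}~\cite{AGJK} modified the walk by an interpolation parameter.
In this way, a marked vertex of any graph is found in the square root of the hitting time, up to logarithmic factors.
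For an unmodified walk, one asks instead on which graphs it succeeds.
Conditions of this kind were obtained for a single target, under assumptions on the spectrum, by Tulsi~\cite{Tulsi}, Chakraborty \textit{et~al.}~\cite{CNR} and Chan \textit{et~al.}~\cite{CGTX}.

Edges have also been used as targets~\cite{HRB,RD}.
Segawa and Yoshie~\cite{SY} proposed a model based on signed graphs~\cite{Harary}, in which the edges of a subgraph $\Gamma$ of $G$ are given the sign $-1$.
They analyzed the case where $G=K_{n+1}$ and $\Gamma$ is a matching.
Yoshie and Yoshino~\cite[Theorems~4.8 and~4.9]{YY} allowed any $\Gamma$ in $K_{n+1}$ for which $|V(\Gamma)|/n$ is small.
They obtained the searching time $O(n/\sqrt{|E(\Gamma)|})$ and the finding probability $1-O(\sqrt{|V(\Gamma)|/n})$.
A larger $\Gamma$ is handled there by enlarging the host graph.
Recently, Kubota and Yoshino~\cite{KY} proved that a single marked edge of $K_{n,n}$ is found with probability $1-O(1/n)$, and that the search fails on paths and cycles.
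The extension to an arbitrary graph $G$ is posed as a problem in both~\cite{SY} and~\cite{YY}.

In this paper, we decide for arbitrary $G$ and $\Gamma$ when this model attains Grover's speed.
Neither the walk nor its initial state is changed.
Put $\mu=|E(\Gamma)|/|E(G)|$.
We run the simple random walk on $G$ from its stationary distribution for a geometric number of steps with mean $1/(2\mu)$, and let $\kappa$ be four times the probability that the number of crossings of marked edges is odd.
It turns out that $0\le\kappa\le1$.
Let $FP(t)$ be the finding probability at time $t$, let $t_*\approx\pi/(4\sqrt\mu)$ be the running time of Grover's algorithm, and let $\overline{FP}$ be the average of $FP(1),\dots,FP(t_*)$.
Our main estimates (Theorems~\ref{thm:opt} and~\ref{thm:quad}) give
\begin{equation}\label{eq:main}
\begin{aligned}
c(1-\kappa)^2-C\mu&\le 1-FP(t_*)\le C(1-\kappa)+C\mu,\\
c\kappa^2-C\mu&\le \overline{FP}\le C\kappa+C\mu
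\end{aligned}
\end{equation}
for $\mu\le1/100$, where $c,C>0$ are absolute constants.
No regularity, symmetry or spectral gap is assumed, and none of the four exponents can be improved.
These estimates lead to the two necessary and sufficient conditions in Corollary~\ref{cor:main}.
We also estimate $\kappa$, and obtain the following consequences.
\begin{itemize}
\item If $G$ has spectral gap $\gamma$, then $1-FP(t_*)=O\bigl(\gamma^{-1}\max_v \deg_\Gamma v/\deg_G v\bigr)$.
\item On expanders, including those of bounded degree, a constant finding probability is reached in $O(1/\sqrt\mu)$ steps exactly when the frustration index is of order $|E(\Gamma)|$.
\item On $K_{n+1}$, the finding probability tends to $1$ at Grover's time exactly when $\sum_v(\deg_\Gamma v)^2=o(n|E(\Gamma)|)$.
Thus $\Gamma$ may cover all the vertices.
In the setting of~\cite{YY}, the error improves from $O(\sqrt{|V(\Gamma)|/n})$ to $O(|V(\Gamma)|/n)$, which is the best possible order.
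\end{itemize}
The papers~\cite{SY,YY,KY} follow the top eigenvector of a signed adjacency matrix.
In a general graph this eigenvector may be unrelated to the initial state, so we work with the whole spectral measure of that state.

The rest of the paper proceeds as follows.
Section~2 describes the model and defines $\kappa$.
Section~3 estimates $\kappa$ by spectral analysis.
Section~4 proves the main results on the quantum searching time, and Section~5 compares it with the classical one.
Section~6 contains a summary and the remaining problems.

\section{Preliminaries}
\subsection{Graph and sign}
Let $G$ be a finite connected simple graph with vertex set $V$, and let $\cA(G)=\{(u,v)\mid uv\in E(G)\}$ be its set of arcs.
For $a=(u,v)$, we write $o(a)=u$, $t(a)=v$ and $a^{-1}=(v,u)$.
We abbreviate $\deg_Gv$ to $\deg v$.

\begin{df}[\cite{SY,YY}]
Let $\sigma:\cA(G)\to\{\pm1\}$ take the value $-1$ on at most one arc of each edge, and put $\tau(uv):=\sigma((u,v))\sigma((v,u))$.
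The edges with $\tau=-1$ are called \emph{marked}, and $\Gamma$ is the subgraph formed by them.
Set
\[
M:=|E(G)|,\qquad m:=|E(\Gamma)|,\qquad \mu:=m/M .
\]
We assume $m\ge1$, and put $\deg_\Gamma v=0$ for $v\notin V(\Gamma)$.
\end{df}

The \emph{frustration index} $\ell$ is the minimum, over $s\in\{\pm1\}^V$, of the number of edges $uv$ with $s_us_v\ne\tau(uv)$.
Equivalently, it is the least number of edges in which $E(\Gamma)$ differs from an edge cut.
Clearly $\ell\le m$.

Let $\nu_v:=\deg v/(2M)$.
We equip $\mathbb{R}^V$ with the inner product $\langle f,g\rangle=\sum_v\nu_vf_vg_v$, so the all-ones function $\one$ has norm $1$.
Vectors indexed by $\cA(G)$ carry the standard inner product.
Define matrices $P$ and $P_\tau$ by
\[
P_{u,v}=\frac1{\deg u},\qquad (P_\tau)_{u,v}=\frac{\tau(uv)}{\deg u}\qquad(uv\in E(G)),
\]
all other entries being $0$.
Both are self-adjoint on $\mathbb{R}^V$ with eigenvalues in $[-1,1]$.
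Let $1=\lambda_1>\lambda_2\ge\cdots\ge\lambda_{|V|}$ be the eigenvalues of $P$.
The \emph{spectral gap} and \emph{Kemeny's constant} of $G$ are
\[
\gamma:=1-\lambda_2\in(0,2],\qquad \cK:=\sum_{i\ge2}\frac1{1-\lambda_i}.
\]

\subsection{Time evolution operator}
Let $(S\varphi)_a=\varphi_{a^{-1}}$, and let $(d_\sigma)_{v,a}$ be $\sigma(a)/\sqrt{\deg v}$ if $t(a)=v$ and $0$ otherwise.
The walk of~\cite{SY,YY} is given by the real orthogonal matrix
\[
U=U_\sigma:=S(2d_\sigma^*d_\sigma-I).
\]
It starts from the normalized all-ones vector $\bj$ on $\cA(G)$.
Let $\Pi$ be the orthogonal projection onto the coordinates in $\cA(\Gamma)$.
The \emph{finding probability} at time $t$ is
\[
FP(t):=\|\Pi U^t\bj\|^2 .
\]
The matrix $T_\sigma=d_\sigma Sd_\sigma^*$ used in~\cite{SY,YY} is similar to $P_\tau$.
We work with $P_\tau$ through the map
\[
(\Lambda f)_a:=\frac{\sigma(a)f_{t(a)}}{\sqrt{2M}}\qquad(f\in\mathbb{R}^V).
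\]
The next lemma is the standard identity behind the spectral mapping theorem~\cite{Sze,HKSS}.

\begin{lem}\label{lem:map}
The map $\Lambda$ is an isometry, $U\Lambda=S\Lambda$, and $(U+U^{-1})\Lambda=2\Lambda P_\tau$.
\end{lem}
\begin{proof}
The definitions give $\Lambda^*\Lambda=I$, $\Lambda\Lambda^*=d_\sigma^*d_\sigma$ and $\Lambda^*S\Lambda=P_\tau$.
Hence $U\Lambda=S\Lambda$ and $U^{-1}\Lambda=(2\Lambda\Lambda^*-I)S\Lambda=2\Lambda P_\tau-S\Lambda$.
\end{proof}

\subsection{Setting for a quantum walk and a random walk}
\begin{df}\label{df:kappa}
Put $r:=1/(1+2\mu)$, and let $L$ be a random integer with $\Pr(L=k)=(1-r)r^k$ for $k\ge0$, so that $\EE L=1/(2\mu)$.
Independently of $L$, run the simple random walk on $G$ from the distribution $\nu$.
Let $N$ be the number of its first $L$ steps which traverse a marked edge.
The \emph{parity parameter} is
\[
\kappa:=4\Pr(N\text{ is odd}).
\]
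\end{df}
If every step were marked independently with probability $\mu$, then $\EE(-1)^N$ would be $\EE(1-2\mu)^L=1/2$, and $\kappa$ would be $1$.
Thus $1-\kappa$ measures the clustering of the crossings.

We use the positive semidefinite operators $X:=(I-P_\tau)/(2\mu)$ and $X_0:=(I-P)/(2\mu)$.
Their quadratic forms are
\[
\cE(f):=\langle f,Xf\rangle=\frac1{4m}\sum_{uv\in E(G)}(f_u-\tau(uv)f_v)^2,\qquad
\cE_0(f):=\langle f,X_0f\rangle=\frac1{4m}\sum_{uv\in E(G)}(f_u-f_v)^2 .
\]
We shall use the inequalities
\begin{equation}\label{eq:forms}
\cE_0(|f|)\le\cE(f)\le\frac{\|f\|^2}{\mu},\qquad
\|f-\langle\one,f\rangle\one\|^2\le\frac{2\mu}{\gamma}\,\cE_0(f).
\end{equation}
The first is the discrete Kato inequality, which holds edge by edge.
The other two restate the bounds on the eigenvalues of $P_\tau$ and $P$.
Finally, set
\[
h_v:=\frac{\deg_\Gamma v}{\deg v},\qquad w:=\frac h\mu-\one,\qquad
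\rho:=\frac1m\sum_{v\in V}\frac{(\deg_\Gamma v)^2}{\deg v}=\frac1m\sum_{uv\in E(\Gamma)}(h_u+h_v).
\]
Since $P_\tau\one=\one-2h$, $\langle\one,h\rangle=\mu$ and $\|h\|^2=\mu\rho/2$, we have
\begin{equation}\label{eq:w}
X\one=\one+w,\qquad\langle\one,w\rangle=0,\qquad\|w\|^2=\frac{\rho}{2\mu}-1 .
\end{equation}
In particular, $2\mu\le\rho\le2\max_vh_v\le2$.

\section{Spectral analysis of the parity parameter}
In this section, we express $\kappa$ by the spectrum of $X$ and then estimate it in terms of $G$ and $\Gamma$.

\subsection{The spectral measure of the initial state}
Fix an orthonormal eigenbasis $(f_i)$ of $X$ with eigenvalues $x_i\in[0,1/\mu]$.
Let $\xi$ be the random variable which equals $x_i$ with probability $\langle\one,f_i\rangle^2$.
Define $\omega\in[0,\pi]$ by $\cos\omega=1-2\mu\xi$, that is, $\sin^2(\omega/2)=\mu\xi$.

\begin{lem}\label{lem:kappa}
We have $\EE\xi=1$ and
\begin{gather}
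\frac\kappa2=\EE\frac{\xi}{1+\xi}=1-\langle\one,(I+X)^{-1}\one\rangle=\min_{f\in\mathbb{R}^V}\bigl(\cE(f)+\|f-\one\|^2\bigr),\label{eq:k1}\\
2(1-\kappa)=\EE\frac{(\xi-1)^2}{1+\xi}=\langle w,(I+X)^{-1}w\rangle.\label{eq:k2}
\end{gather}
In particular, $0\le\kappa\le1$.
\end{lem}
\begin{proof}
By~\eqref{eq:w}, $\EE\xi=\langle\one,X\one\rangle=1$.
Since $I-rP_\tau=(1-r)(I+X)$, we have
\begin{equation}\label{eq:series}
(I+X)^{-1}=(1-r)\sum_{k\ge0}r^kP_\tau^k .
\end{equation}
The number $\langle\one,P_\tau^k\one\rangle$ is the expected product of the signs met in $k$ steps.
Hence $\langle\one,(I+X)^{-1}\one\rangle=\EE(-1)^N=1-\kappa/2$.
The minimum in~\eqref{eq:k1} is attained at $f=(I+X)^{-1}\one$, and this proves~\eqref{eq:k1}.
Next,~\eqref{eq:k2} follows from $(\xi-1)^2/(1+\xi)=1+\xi-4\xi/(1+\xi)$ and $w=(X-I)\one$.
\end{proof}

\begin{lem}\label{lem:poly}
Every real polynomial $Q$ satisfies $\|Q(U)\Lambda\one\|^2=\EE|Q(e^{i\omega})|^2$.
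\end{lem}
\begin{proof}
Write $Q(z)Q(z^{-1})=\widetilde Q((z+z^{-1})/2)$ with a polynomial $\widetilde Q$.
By Lemma~\ref{lem:map}, $Q(U)^*Q(U)\Lambda=\Lambda\widetilde Q(P_\tau)$.
Thus the left-hand side equals $\langle\one,\widetilde Q(P_\tau)\one\rangle=\EE\widetilde Q(\cos\omega)$.
\end{proof}

\subsection{Estimates on an arbitrary graph}
The following proposition replaces the signed operator $X$ in~\eqref{eq:k2} by the unsigned one.
The resulting bound depends on $\Gamma$ only through its degrees.

\begin{prop}\label{prop:eta}
Set $\eta:=\langle w,(I+X_0)^{-1}w\rangle$. Then $1-\kappa\le5\eta/2$.
\end{prop}
\begin{proof}
Write $\|f\|_0^2:=\cE_0(f)+\|f\|^2$.
The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
|\langle w,f\rangle|\le\sqrt\eta\,\|f\|_0\qquad(f\in\mathbb{R}^V).
\end{equation}
Put $\delta:=2(1-\kappa)$ and $g:=(I+X)^{-1}w=\one-2(I+X)^{-1}\one$.
Then $\delta=\langle w,g\rangle=\cE(g)+\|g\|^2$ by~\eqref{eq:k2}.
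The absolute row sums of $P_\tau$ equal $1$, so~\eqref{eq:series} shows that $|g_v|\le3$ for every $v$.
Therefore $|g_u^2-g_v^2|\le6|g_u-\tau(uv)g_v|$ on every edge, and the entrywise square $g^2$ satisfies $\|g^2\|_0\le6\sqrt\delta$.
Applying~\eqref{eq:CS} to $g^2$, we obtain
\begin{align*}
\|g\|_0^2-\delta&=\cE_0(g)-\cE(g)=-\frac1m\sum_{uv\in E(\Gamma)}g_ug_v
\le\frac1{2m}\sum_{v}(\deg_\Gamma v)g_v^2\\
&=\|g\|^2+\langle w,g^2\rangle\le\delta+6\sqrt{\eta\delta}\le2\delta+9\eta .
\end{align*}
Applying~\eqref{eq:CS} to $g$ now yields $\delta^2\le\eta(3\delta+9\eta)$.
Hence $\delta\le\frac12(3+\sqrt{45})\eta\le5\eta$.
\end{proof}

\begin{lem}\label{lem:eta}
We have $\eta\le\rho/\gamma$.
If $E(\Gamma)$ is chosen uniformly among the $m$-subsets of $E(G)$, then the mean of $\eta$ is at most $\min\{2\cK/M,\ |V|/m\}$.
\end{lem}
\begin{proof}
By~\eqref{eq:w}, $\eta\le(2\mu/\gamma)\|w\|^2\le\rho/\gamma$.
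Next, let $(\phi_i)$ be an orthonormal eigenbasis of $P$ with $\phi_1=\one$. Then
\[
\eta=\frac2\mu\sum_{i\ge2}\frac{\langle h,\phi_i\rangle^2}{1-\lambda_i+2\mu}.
\]
Fix $i\ge2$ and put $y_{uv}:=(\phi_i)_u+(\phi_i)_v$.
We have $\langle h,\phi_i\rangle=\frac1{2M}\sum_{e\in E(\Gamma)}y_e$, while $\sum_{e\in E(G)}y_e=0$ and $\sum_{e\in E(G)}y_e^2=2M(1+\lambda_i)\le4M$.
Since $\sum_{e\ne e'}y_ey_{e'}\le0$, the mean of $\langle h,\phi_i\rangle^2$ is at most $\mu\cdot4M/(2M)^2=\mu/M$.
Thus the mean of $\eta$ is at most $(2/M)\sum_{i\ge2}(1-\lambda_i+2\mu)^{-1}$, which gives both bounds.
\end{proof}

The lower bound in the next proposition uses the rounding argument of Bandeira \textit{et~al.}~\cite{BSS}.

\begin{prop}\label{prop:frust}
We have
\[
\frac{\gamma\ell}{5m}\le\kappa\le\frac{2\ell}m+\frac{16\mu}\gamma .
\]
\end{prop}
\begin{proof}
Take $f\in\mathbb{R}^V$, choose $s\in\{\pm1\}^V$ with $f=s|f|$, and put $\alpha:=\langle\one,|f|\rangle$.
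By~\eqref{eq:forms},
\[
\cE(f-\alpha s)\le\frac1\mu\bigl\||f|-\alpha\one\bigr\|^2\le\frac2\gamma\,\cE(f).
\]
Since $\cE(s)\ge\ell/m$ and $\gamma\le2$, the triangle inequality for $\sqrt{\cE}$ gives $\alpha\sqrt{\ell/m}\le2\sqrt{2\cE(f)/\gamma}$.
That is, $\cE(f)\ge b\alpha^2$ with $b:=\gamma\ell/(8m)\le1/4$.
Also $\|f-\one\|\ge\||f|-\one\|\ge|\alpha-1|$.
By~\eqref{eq:k1},
\[
\frac\kappa2\ge\min_\alpha\bigl(b\alpha^2+(1-\alpha)^2\bigr)=\frac b{1+b}\ge\frac{\gamma\ell}{10m}.
\]

For the upper bound, choose $s\in\{\pm1\}^V$ with $\cE(s)=\ell/m$ and $\langle\one,s\rangle\ge0$.
At most $m+\ell\le2m$ edges $uv$ have $s_u\ne s_v$, so $\cE_0(s)\le2$.
By~\eqref{eq:forms}, $\|s-\one\|^2\le2(1-\langle\one,s\rangle^2)\le8\mu/\gamma$.
It remains to take $f=s$ in~\eqref{eq:k1}.
\end{proof}

For a single marked edge, a short cycle can take the place of the spectral gap.

\begin{prop}\label{prop:cycle}
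If $\Gamma$ is a single edge which lies on a cycle of length $k$ in $G$, then $\kappa\ge1/(k+1+\eta)$.
\end{prop}
\begin{proof}
Let $uv$ be the marked edge, and let $f$ attain the minimum in~\eqref{eq:k1}.
We write $2f_u=(f_u+f_v)+(f_u-f_v)$ and telescope the second term along the unmarked edges of the cycle.
The Cauchy--Schwarz inequality gives $f_u^2\le k\cE(f)\le k\kappa/2$, and the same holds for $f_v$.
Moreover, $\langle h/\mu,(I+X_0)^{-1}h/\mu\rangle=1+\eta$, and $\|\one-|f|\|_0^2\le\kappa/2$ by~\eqref{eq:forms}. Hence
\[
1=\frac{|f_u|+|f_v|}2+\Bigl\langle\frac h\mu,\one-|f|\Bigr\rangle\le\bigl(\sqrt k+\sqrt{1+\eta}\bigr)\sqrt{\kappa/2}\le\sqrt{(k+1+\eta)\kappa}.\qedhere
\]
\end{proof}

\subsection{Estimates on a complete graph}
\begin{lem}\label{lem:complete}
Let $G=K_{n+1}$, and let $\mu$ be smaller than a suitable absolute constant.
Then $\rho\le1+O(\sqrt\mu)$ and
\[
\kappa=\frac{2(1-\rho)}{2-\rho}+O(\sqrt\mu).
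\]
The least eigenvalue of $X$ is $x_{\min}=1-\rho+O(\sqrt\mu)$, and it has an eigenvector $f$ with $\|f-(\one-2h)\|=O(\mu)$ and $\|f-\one\|=O(\sqrt\mu)$.
All the implied constants are absolute.
\end{lem}
\begin{proof}
Let $A(\Gamma)$ be the adjacency matrix of $\Gamma$ on $V$, and let $J$ be the all-ones matrix.
Then $P_\tau=(J-I-2A(\Gamma))/n$.
By~\eqref{eq:w}, the decomposition $\mathbb{R}^V=\mathbb{R}\one\oplus\one^\perp$ gives
\[
X=\begin{pmatrix}1&w^*\\ w&B\end{pmatrix},
\]
where $2\mu B$ is the compression of $I+(I+2A(\Gamma))/n$ to $\one^\perp$.
We have $1/n\le\sqrt\mu$ and $\|A(\Gamma)\|\le\sqrt{2m}=O(n\sqrt\mu)$.
Hence, uniformly in $z\in[-1,1]$,
\begin{equation}\label{eq:B}
(B-zI)^{-1}=2\mu\bigl(I+O(\sqrt\mu)\bigr),\qquad\langle w,(B-zI)^{-1}w\rangle=\rho+O(\sqrt\mu),
\end{equation}
where the first error is measured in the operator norm.

Put $b:=\langle w,(B+I)^{-1}w\rangle$.
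The Schur complement formula gives $\langle\one,(I+X)^{-1}\one\rangle=1/(2-b)$.
This number lies in $(0,1]$, so $b\le1$.
Now~\eqref{eq:k1} gives $\kappa=2(1-b)/(2-b)$, and the first two claims follow from~\eqref{eq:B}.

Since $\langle\one,X\one\rangle=1$, we have $x_{\min}\in[0,1]$.
All the eigenvalues of $B$ exceed $1$, so an eigenvector for $x_{\min}$ can be written as $f=\one-g$ with $g\in\one^\perp$.
The eigenvalue equation reads
\[
g=(B-x_{\min}I)^{-1}w,\qquad x_{\min}=1-\langle w,g\rangle .
\]
Since $\|w\|\le1/\sqrt\mu$ and $2\mu w=2h-2\mu\one$, the remaining claims follow from~\eqref{eq:B}.
\end{proof}

\section{Quantum searching time}
In this section, we assume $\mu\le1/100$.
We first compare the walk with the rotation performed by Grover's algorithm~\cite{BBHT}.
Next, we show that a deficit in $\kappa$ slows the walk down, and we bound the time average of the finding probability.
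After that, we derive the criteria and apply them.

\begin{df}
Set $\theta:=\arcsin\sqrt\mu$, and define
\[
t_*:=\Bigl\lfloor\frac\pi{4\theta}\Bigr\rfloor,\qquad\overline{FP}:=\frac1{t_*}\sum_{t=1}^{t_*}FP(t).
\]
We also put $\psi_t:=U^t\Lambda\one$, $p_t:=\|\Pi\psi_t\|^2$ and $c_t:=\langle\psi_0,\psi_t\rangle$.
\end{df}
The time $t_*$ depends only on $\mu$, and $\mu\le1/100$ implies
\begin{equation}\label{eq:y}
2/3\le t_*\sqrt\mu\le\pi/4 .
\end{equation}
The vectors $\psi_0$ and $\bj$ differ only by the signs of $m$ entries.
Hence $\|\psi_t-U^t\bj\|=\sqrt{2\mu}$, and
\begin{equation}\label{eq:gauge}
\bigl|\sqrt{FP(t)}-\sqrt{p_t}\bigr|\le\sqrt{2\mu},\qquad\bigl|\sqrt{1-FP(t)}-\sqrt{1-p_t}\bigr|\le\sqrt{2\mu}.
\end{equation}
Define orthonormal vectors $\bu:=(I-\Pi)\psi_0/\cos\theta$ and $\bv:=\Pi\psi_0/\sin\theta$.
By Lemma~\ref{lem:map}, $\psi_1=S\psi_0=(I-2\Pi)\psi_0$. Thus
\begin{equation}\label{eq:psi}
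\psi_0=\cos\theta\,\bu+\sin\theta\,\bv,\qquad\psi_1=\cos\theta\,\bu-\sin\theta\,\bv .
\end{equation}
Since $c_{t-1}=\langle\psi_1,\psi_t\rangle$, it follows that
\begin{equation}\label{eq:c}
|c_t|\le\sqrt{1-p_t}+\sqrt\mu,\qquad|c_{t-1}-c_t|=2\sqrt\mu\,|\langle\bv,\psi_t\rangle|\le2\sqrt{\mu p_t}.
\end{equation}

\begin{lem}\label{lem:rot}
Let $\chi_t:=\cos((2t-1)\theta)\,\bu-\sin((2t-1)\theta)\,\bv$. For every $t\ge0$,
\[
\|\psi_t-\chi_t\|\le6t\sqrt{\mu(1-\kappa)} .
\]
\end{lem}
\begin{proof}
Put $b_t:=\sin(2t\theta)/\sin2\theta$, so that $|b_t|\le t$ for $t\ge0$.
The sequence $\chi_t$ satisfies $\chi_{t+1}+\chi_{t-1}=2\cos(2\theta)\chi_t$, and it starts with $\psi_0,\psi_1$ by~\eqref{eq:psi}.
Hence $\chi_t=b_t\psi_1-b_{t-1}\psi_0$, and
\[
\psi_t-\chi_t=Q(U)\psi_0,\qquad Q(z):=z^t-b_tz+b_{t-1}.
\]
As $Q(e^{2i\theta})=0$, we have
\[
|Q(e^{i\omega})|\le2t\,|e^{i\omega}-e^{2i\theta}|=4t\,|\sin(\omega/2-\theta)| .
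\]
Now $\sin(\omega/2-\theta)\sin(\omega/2+\theta)=\sin^2(\omega/2)-\sin^2\theta=\mu(\xi-1)$.
Since $\omega/2$ and $\theta$ lie in $[0,\pi/2]$,
\[
\sin^2(\omega/2+\theta)\ge\mu\xi(1-\mu)+(1-\mu\xi)\mu\ge\mu(1-2\mu)(1+\xi).
\]
Therefore, Lemma~\ref{lem:poly} and~\eqref{eq:k2} imply
\[
\|\psi_t-\chi_t\|^2\le\frac{16t^2\mu}{1-2\mu}\,\EE\frac{(\xi-1)^2}{1+\xi}\le36t^2\mu(1-\kappa).\qedhere
\]
\end{proof}

Without its last term, the next inequality is a discrete form of the Mandelstam--Tamm speed limit~\cite{MT}.

\begin{lem}\label{lem:speed}
If $3\le t\le t_*$, then
\[
c_t\ge\cos(2t\theta)+\frac{4\mu^2t^4}{\pi^2}(1-\kappa).
\]
\end{lem}
\begin{proof}
Let $C_t$ be the Chebyshev polynomial defined by $C_t(\cos\phi)=\cos t\phi$.
Lemma~\ref{lem:poly} with $Q(z)=z^t-1$ gives $c_t=\EE\cos t\omega=\EE\,C_t(1-2\mu\xi)$.

All the zeros of $C_t'$ are real and simple, and the largest is $z_0:=\cos(\pi/t)$, where $C_t(z_0)=-1$.
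By Rolle's theorem, $C_t'''>0$ on $[z_0,1]$.
Together with the equation $(1-z^2)C_t''-zC_t'+t^2C_t=0$, this shows that
\[
C_t''(z)\ge C_t''(z_0)=\frac{t^2}{\sin^2(\pi/t)}\ge\frac{t^4}{\pi^2}\qquad(z_0\le z\le1).
\]
Define $\Phi(x):=C_t(\max\{1-2\mu x,z_0\})$ for $x\ge0$.
This function is continuously differentiable and convex, and $\Phi(\xi)\le C_t(1-2\mu\xi)$ because $C_t\ge-1$ on $[-1,1]$.
Since $2\theta\le\pi/(2t)$, we have
\[
\frac{1-z_0}{2\mu}=\frac{\sin^2(\pi/(2t))}\mu\ge\frac{\sin^22\theta}\mu=4(1-\mu)>2 .
\]
Thus $\Phi(1)=\cos(2t\theta)$, and $\Phi''\ge2\beta$ on $[0,2]$, where $\beta:=2\mu^2t^4/\pi^2$.

Put $\Psi(x):=\Phi(x)-\Phi(1)-\Phi'(1)(x-1)$.
Then $\Psi(x)\ge\beta(x-1)^2$ on $[0,2]$.
For $x\ge2$, convexity gives $\Psi(x)\ge(x-1)\Psi(2)\ge\beta(x-1)$.
In both cases $\Psi(x)\ge\beta(x-1)^2/(1+x)$.
By $\EE\xi=1$ and~\eqref{eq:k2}, we conclude that $c_t\ge\Phi(1)+\EE\Psi(\xi)\ge\cos(2t\theta)+2\beta(1-\kappa)$.
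\end{proof}

\begin{thm}\label{thm:opt}
For every connected graph $G$ and every $\Gamma$ with $\mu\le1/100$,
\[
\frac{1-\kappa}{13}-3\sqrt\mu\le\sqrt{1-FP(t_*)}\le5\sqrt{1-\kappa}+5\sqrt\mu .
\]
\end{thm}
\begin{proof}
Since $\pi/2-3\theta\le(2t_*-1)\theta\le\pi/2$, we have $\|(I-\Pi)\chi_{t_*}\|\le\sin3\theta\le3\sqrt\mu$.
Lemma~\ref{lem:rot} and~\eqref{eq:y} give $\sqrt{1-p_{t_*}}\le5\sqrt{1-\kappa}+3\sqrt\mu$.
On the other hand, $\cos(2t_*\theta)\ge0$ and $4(2/3)^4/\pi^2>1/13$.
Thus Lemma~\ref{lem:speed}, \eqref{eq:y} and~\eqref{eq:c} give $\sqrt{1-p_{t_*}}\ge(1-\kappa)/13-\sqrt\mu$.
The theorem follows from~\eqref{eq:gauge}.
\end{proof}

The next theorem compares the finding probability with the displacement $\|\psi_t-\psi_0\|$.
This idea comes from the hybrid argument~\cite{BBBV} and from Szegedy's detection algorithm~\cite{Sze}.

\begin{thm}\label{thm:quad}
For every connected graph $G$, every $\Gamma$ with $\mu\le1/100$, and every $t\ge0$,
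\[
\sqrt{FP(t)}\le\sqrt{2\kappa(1+\mu t^2)}+3\sqrt\mu,\qquad
\sqrt{\overline{FP}}\ge\frac\kappa9-\sqrt{2\mu}.
\]
\end{thm}
\begin{proof}
For $\alpha,x\ge0$, we have $\min\{1,\alpha x\}\le(1+\alpha)x/(1+x)$.
Hence Lemma~\ref{lem:poly} and~\eqref{eq:k1} imply
\[
\|\psi_t-\psi_0\|^2=4\EE\sin^2(t\omega/2)\le4\EE\min\{1,\mu t^2\xi\}\le2\kappa(1+\mu t^2).
\]
Since $\sqrt{p_t}\le\|\psi_t-\psi_0\|+\sqrt\mu$, the first inequality follows from~\eqref{eq:gauge}.

Next, put $y:=t_*\sqrt\mu$, $F(z):=t_*^{-1}\sum_{k=0}^{t_*-1}z^k$ and $\Delta:=\max_{0\le k\le t_*}\|\psi_k-\psi_0\|^2$.
Every $\zeta\in\mathbb{C}$ satisfies $|\zeta-1|^2+\xi|\zeta|^2\ge\xi/(1+\xi)$.
We take $\zeta=F(e^{i\omega})$ and recall that $|e^{i\omega}-1|^2=4\mu\xi$.
By Lemma~\ref{lem:poly} and the identity $(U-I)F(U)\psi_0=(\psi_{t_*}-\psi_0)/t_*$,
\[
\frac\kappa2\le\|F(U)\psi_0-\psi_0\|^2+\frac{\|(U-I)F(U)\psi_0\|^2}{4\mu}\le\Bigl(1+\frac1{4y^2}\Bigr)\Delta .
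\]
Since $\|\psi_k-\psi_0\|^2=2(c_0-c_k)$, summing~\eqref{eq:c} gives $\Delta\le4\sqrt\mu\sum_{t=1}^{t_*}\sqrt{p_t}$. Thus
\[
\kappa\le\Bigl(8y+\frac2y\Bigr)\frac1{t_*}\sum_{t=1}^{t_*}\sqrt{p_t}\le\frac9{t_*}\sum_{t=1}^{t_*}\sqrt{p_t}
\]
by~\eqref{eq:y}.
The second inequality follows from~\eqref{eq:gauge} and the Cauchy--Schwarz inequality.
\end{proof}

Squaring the bounds in Theorems~\ref{thm:opt} and~\ref{thm:quad} gives~\eqref{eq:main}.
We now state the criteria.

\begin{cor}\label{cor:main}
Consider any sequence of connected graphs $G$ and marked subgraphs $\Gamma$ with $\mu\to0$.
\begin{enumerate}[\rm(A)]
\item There are times $t\le(\pi/4+o(1))\sqrt{M/m}$ with $FP(t)\to1$ if and only if $\kappa\to1$.
In this case, $FP(t_*)\to1$.
\item There are times $t=O(\sqrt{M/m})$ with $\liminf FP(t)>0$ if and only if $\liminf\kappa>0$.
In this case, a measurement at a uniformly random time in $\{1,\dots,t_*\}$ succeeds with probability bounded away from $0$.
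\end{enumerate}
\end{cor}
\begin{proof}
Statement (B) follows from Theorem~\ref{thm:quad}, and the sufficiency in (A) from Theorem~\ref{thm:opt}.
Suppose that $FP(t)\to1$ with $t\le(1+o(1))t_*$, and put $t':=\min\{t,t_*\}$.
By~\eqref{eq:gauge} and~\eqref{eq:c}, we have $c_t\to0$, and each step changes $c_t$ by at most $2\sqrt\mu$.
Hence $c_{t'}\to0$ and $t'\to\infty$.
Both terms on the right-hand side of Lemma~\ref{lem:speed} at $t'$ are nonnegative, so both tend to $0$.
The first forces $t'\sqrt\mu\to\pi/4$, and then the second forces $\kappa\to1$.
\end{proof}

\begin{cor}\label{cor:app}
The following hold, where {\rm(ii)} and {\rm(iv)} concern sequences with $\mu\to0$.
\begin{enumerate}[\rm(i)]
\item On every $G$, we have $1-FP(t_*)=O(\rho/\gamma)$.
\item If $\gamma$ is bounded away from $0$, then the conditions in {\rm(B)} hold if and only if $\liminf\ell/m>0$.
\item On every $G$, if $m$ edges are marked uniformly at random, then the mean of $1-FP(t_*)$ is $O(\min\{\cK/M,|V|/m\}+\mu)$.
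\item On complete graphs, the conditions in {\rm(A)} hold if and only if $\rho\to0$, and those in {\rm(B)} hold if and only if $\limsup\rho<1$.
\end{enumerate}
\end{cor}
\begin{proof}
Theorem~\ref{thm:opt} and Proposition~\ref{prop:eta} give $1-FP(t_*)=O(\eta+\mu)$.
Hence (i) and (iii) follow from Lemma~\ref{lem:eta} and $\mu\le\rho/2\le\rho/\gamma$.
Statements (ii) and (iv) follow from Proposition~\ref{prop:frust} and Lemma~\ref{lem:complete}, respectively.
\end{proof}

\begin{ex}
On $K_{n,n}$ with $n\ge2$, we have $\gamma=1$.
Thus every $\Gamma$ of maximum degree $k$ is found with probability $1-O(k/n)$.
For a single edge, this is the order of the error obtained in~\cite{KY}.

On an edge-transitive graph with a single marked edge, $\eta$ does not depend on the edge, so $\eta\le2\cK/M$ by Lemma~\ref{lem:eta}.
For the $d$-dimensional hypercube, $\cK=\sum_{k\ge1}\binom dk\frac d{2k}\le2^{d+1}$ and $M=d2^{d-1}$.
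Hence $FP(t_*)=1-O(1/d)$.

For the torus $\mathbb{Z}_q^d$ with fixed $d\ge3$ and $q\to\infty$, index the eigenvalues of $P$ by the integer vectors $x\in(-q/2,q/2]^d$.
Then $1-\lambda_x\ge8|x|^2/(dq^2)$, so $\cK=O(q^d)=O(M)$.
Every edge lies on a $4$-cycle.
By Proposition~\ref{prop:cycle}, a single marked edge is found with probability bounded away from $0$ in $O(\sqrt M)$ steps.
\end{ex}

\begin{rem}
If $\kappa\to1$ and $\mu\to0$, then $\|U^{t_*}\bj+\bv\|\to0$ by Lemma~\ref{lem:rot}.
So the output is asymptotically uniform on $\cA(\Gamma)$.
In particular, the arcs with $\sigma=-1$ are found with total probability tending to $1/2$, as was shown for one arc of $K_{n,n}$ in~\cite{KY}.
\end{rem}

Finally, we return to the complete graph and describe $FP(t)$ at all times.
As in~\cite{YY}, put $\theta_{\max}:=\arccos\lambda_{\max}(T_\sigma)$ and $t_f:=\lfloor\pi/(2\theta_{\max})\rfloor$.

\begin{thm}\label{thm:complete}
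Fix $\varepsilon>0$.
Let $G=K_{n+1}$, and assume that $\rho\le1-\varepsilon$ and that $\mu$ is small enough in terms of $\varepsilon$.
Set
\[
R:=1-\frac{\sum_v(\deg_\Gamma v)^2(n-\deg_\Gamma v)}{n^2m(1-\rho)} .
\]
Then $\theta_{\max}=2\sqrt{\mu(1-\rho)}\,(1+O(\sqrt\mu))$ and, uniformly in $t\ge0$,
\[
FP(t)=R\sin^2(t\theta_{\max})+O(\sqrt\mu).
\]
In particular, $FP(t_f)=R+O(\sqrt\mu)$.
The implied constants depend only on $\varepsilon$.
\end{thm}
\begin{proof}
Write $\phi:=\theta_{\max}$, and take $x_{\min}$ and $f$ as in Lemma~\ref{lem:complete}.
Since $\sin^2(\phi/2)=\mu x_{\min}$, both $\phi$ and $\sin\phi$ are $2\sqrt{\mu(1-\rho)}\,(1+O(\sqrt\mu))$.
By Lemma~\ref{lem:map}, we have $(U+U^{-1})\Lambda f=2\cos\phi\,\Lambda f$ and $U\Lambda f=S\Lambda f$.
Solving this recurrence gives
\[
U^t\Lambda f=\frac{\sin t\phi}{\sin\phi}(S-I)\Lambda f+\frac{\cos((t-1/2)\phi)}{\cos(\phi/2)}\Lambda f .
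\]
From $\|f-\one\|=O(\sqrt\mu)$, we see that $\|\bj-\Lambda f\|$ and $\|\Pi\Lambda f\|$ are $O(\sqrt\mu)$.
A direct computation on the marked arcs shows that
\[
\|\Pi(S-I)\Lambda(\one-2h)\|^2=4\mu W,\qquad W:=\frac1m\sum_{uv\in E(\Gamma)}(1-h_u-h_v)^2\le1 .
\]
Replacing $\one-2h$ by $f$ changes this norm by $O(\mu)$. Therefore
\[
\sqrt{FP(t)}=\sqrt{\frac W{1-\rho}}\;|\sin t\phi|+O(\sqrt\mu).
\]
Put $\rho':=\sum_v(\deg_\Gamma v)^3/(n^2m)$.
Then $W=1-2\rho+\rho'+\frac2m\sum_{uv\in E(\Gamma)}h_uh_v$, and
\[
0\le\frac2m\sum_{uv\in E(\Gamma)}h_uh_v\le\frac{\|A(\Gamma)\|}m\sum_vh_v^2\le\frac{\rho\sqrt{2m}}n=O(\sqrt\mu).
\]
Since $R=1-(\rho-\rho')/(1-\rho)$, we obtain $W/(1-\rho)=R+O(\sqrt\mu)$, as required.
\end{proof}

If $|V(\Gamma)|/n$ is small, as assumed in~\cite{YY}, then $\rho\le2|V(\Gamma)|/n$ and $\sqrt\mu\le|V(\Gamma)|/n$.
Since $1-R\le\rho/(1-\rho)$, Theorem~\ref{thm:complete} gives $FP(t_f)=1-O(|V(\Gamma)|/n)$.

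\begin{ex}\label{ex:sharp}
Fix $\alpha\in(0,1)$, and consider two families in $K_{n+1}$ as $n\to\infty$.
\begin{enumerate}[(a)]
\item $\Gamma$ is a star with $\lfloor\alpha n\rfloor$ edges. Then $\rho\to\alpha$ and $R\to1-\alpha$.
\item $\Gamma$ consists of all the $n$ edges at one vertex, together with a graph of bounded degree with $(1/\alpha-1+o(1))n$ edges on the other vertices. Then $\rho\to\alpha$ and $R\to1$.
\end{enumerate}
Family (a) shows that the error $O(|V(\Gamma)|/n)$ above has the best possible order.
In both families, $\kappa\to2(1-\alpha)/(2-\alpha)$ and
\[
FP(t)=R\sin^2\Bigl(\frac{\pi t}{2t_*}\sqrt{1-\alpha}\Bigr)+o(1)\qquad(0\le t\le t_*).
\]
For small $\alpha$, the limit of $1-FP(t_*)$ is of order $1-\kappa$ in (a) and of order $(1-\kappa)^2$ in (b).
For $\alpha$ near $1$, the limit of $\overline{FP}$ is of order $\kappa^2$ in (a) and of order $\kappa$ in (b).
Hence all four exponents in~\eqref{eq:main} are optimal.
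\end{ex}

\section{Classical searching time}
In this section, we bound the classical searching time from below.
Suppose that a classical search inspects random edges $e_1,e_2,\dots$, each of which is uniformly distributed on $E(G)$.
This covers the simple random walk started from $\nu$.
For a regular graph, it also covers the isotropic walk on the line graph started from the uniform distribution, which is the type of walk used in~\cite{SY,YY}.
Let $t_c$ be the expectation of the first index $k$ for which $e_k$ is marked.

\begin{prop}\label{prop:classical}
For all $G$ and $\Gamma$, we have $t_c\ge M/(2m)$.
\end{prop}
\begin{proof}
By the union bound, the first $k$ edges are all unmarked with probability at least $1-k\mu$. Hence
\[
t_c\ge\sum_{k\ge0}\max\{0,1-k\mu\}\ge\int_0^{1/\mu}(1-x\mu)\,dx=\frac1{2\mu}.\qedhere
\]
\end{proof}

By~\eqref{eq:y} and Proposition~\ref{prop:classical}, we always have $t_*=O(\sqrt{t_c})$.
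Therefore, by Corollary~\ref{cor:main}, the signed walk gives at least a quadratic speed-up whenever $\mu\to0$ and $\kappa$ stays away from $0$.
As in~\cite{SY,YY}, the preparation of the initial state is not counted on either side.

\section{Summary and discussion}
We have studied the signed quantum walk on an arbitrary connected graph with an arbitrary marked subgraph of small edge density.
Its performance on the time scale $\sqrt{M/m}$ is governed by the classical parameter $\kappa$.
The walk matches Grover's algorithm, including the constant $\pi/4$, exactly when $\kappa\to1$.
It attains the same order of time with a constant finding probability exactly when $\kappa$ stays away from $0$.
For complete graphs, these conditions depend only on the degrees of $\Gamma$, and the second one is decided on expanders by the frustration index.

Our criteria do not cover longer times.
When $\kappa\to0$, the walk may still succeed later, and Theorem~\ref{thm:quad} shows only that a constant finding probability needs $\Omega(1/\sqrt{\kappa\mu})$ steps.
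Some loss of this kind is inherent in local search.
For instance, Li~\cite{Li} proved that finding a vertex of the two-dimensional grid with $n$ vertices takes $\Omega(\sqrt{n\log n})$ local steps.
It remains open to determine the largest finding probability of the signed walk over all times on a general graph, and to decide when the walk matches the algorithms of~\cite{KMOR,AGJK} for $\kappa\to0$.

\end{document}
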